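\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ho}{H_0^1}
\begin{document}

\title{Optimal regularity and structure of the attractor for a nonlocal reaction-diffusion equation with merely continuous nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $u_t-a(\|u\|_{H_0^1}^2)\Delta u=f(u)+h$ in a bounded domain of any dimension. We assume only that $a$ is continuous and has a positive lower bound, that $f$ is continuous and dissipative of arbitrary polynomial order $p-1$, and that $h\in L^2$.

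First, we show that weak solutions exist and that all of them are regular. Second, we prove that they generate a strict multivalued semiflow whose global attractor is compact and connected in $H^2\cap L^{2p-2}$ and attracts the bounded sets of $L^2$ in that norm. This regularity is optimal. Third, we show that the attractor is the unstable set of the stationary points, and also their stable set along bounded complete trajectories. The main tool is an $H^2$ estimate at fixed times for the semilinear heat equation which uses no smoothness of $f$.
\end{abstract}

\section{Introduction}

In many models of heat conduction and population dynamics the diffusion coefficient depends on a global quantity associated with the solution \cite{CL}. When this quantity is the Dirichlet integral, the equation has an energy functional \cite{CVV}. Adding a reaction term leads to the problem
\begin{equation}
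\left\{
\begin{array}{l}
u_t-a(\|u\|_{\Ho}^2)\Delta u=f(u)+h\quad\text{in }\Omega\times(0,\infty),\\
u=0\quad\text{on }\partial\Omega\times(0,\infty),\\
u(0)=u_0\in L^2(\Omega),
\end{array}
\right. \label{P}
\end{equation}
where $\Omega\subset\mathbb{R}^n$, $n\ge1$, is a bounded smooth domain and
\begin{gather}
a\in C([0,\infty)),\qquad a(s)\ge m>0, \label{Ha}\\
f\in C(\mathbb{R}),\qquad -\kappa-\alpha_2|s|^p\le f(s)s\le\kappa-\alpha_1|s|^p, \label{Hf}
\end{gather}
with $p\ge2$, $\alpha_1,\alpha_2>0$ and $\kappa\ge0$. These conditions do not ensure uniqueness, so the dynamics is described by a multivalued semiflow \cite{MV}.

Caballero, Mar\'{\i}n-Rubio and Valero \cite{CMV} proved that the regular solutions of (\ref{P}) have a global attractor $\mathcal{A}$, compact in $\Ho(\Omega)$, and that
\begin{equation}
\mathcal{A}=M^u(\mathfrak{R})=M^s(\mathfrak{R}). \label{struct}
\end{equation}
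Here $\mathfrak{R}$ is the set of stationary points, $M^u(\mathfrak{R})$ is its unstable set, and $M^s(\mathfrak{R})$ is its stable set along bounded complete trajectories. Besides (\ref{Ha}), (\ref{Hf}) and $h\in L^2(\Omega)$, their theorem requires $a(s)\le M_1+M_2s$ and one of the following conditions:
\begin{enumerate}
\item $f\in C^1$, $f'\le\eta$ and $h\in L^\infty(\Omega)$;
\item $f\in C^1$, $f'\le\eta$, and $p\le 2n/(n-2)$ if $n\ge3$;
\item $p\le(2n-2)/(n-2)$ if $n\ge3$.
\end{enumerate}
For strong solutions they do not need the upper bound on $a$. They obtain that $\mathcal{A}$ is bounded in $H^2(\Omega)$ when $a,f\in C^1$, $a'\ge0$ and $f'\le\eta$. Later work has studied connections between equilibria in one dimension \cite{CCMV,MoV} and inertial manifolds for smooth coefficients \cite{YCS}.

More is known for the local equation, $a\equiv1$. If $f'\le\eta$, then (\ref{struct}) is classical \cite{BV} and there is an attractor in $H^2(\Omega)$ \cite{ZYS}. Compactness in the domain of the elliptic operator is also known for Lipschitz reaction terms; see \cite{NMN} for a recent result. For continuous $f$, with $n=3$ and $p=4$, Kapustyan, Kasyanov and Valero \cite{KKV} proved (\ref{struct}) and compactness in $\Ho(\Omega)$ for regular solutions, and $\mathcal{A}=\overline{M^s(\mathfrak{R})}$ for weak ones. The results for weak solutions were improved in \cite{KKV15} and by Caballero, Kalita and Valero \cite{CKV}, who use $L^\infty$ estimates. Such estimates are false for general $h\in L^2(\Omega)$ when $n\ge4$ (Remark \ref{optimal}).

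This paper has three aims, and throughout it (\ref{Ha}) and (\ref{Hf}) are the only assumptions on $a$ and $f$. First, we prove that weak solutions exist and that every weak solution is regular. Second, for $h\in L^2(\Omega)$, we prove that the semiflow of all weak solutions has a global attractor which is compact and connected in
\[
X=H^2(\Omega)\cap \Ho(\Omega)\cap L^{2p-2}(\Omega)
\]
and attracts the bounded sets of $L^2(\Omega)$ in the norm of $X$ (Theorem \ref{attractor}). No smaller space is possible, because every element of $X$ is a stationary point for some $h\in L^2(\Omega)$. Third, we prove (\ref{struct}), with convergence to $\mathfrak{R}$ in $X$ (Theorem \ref{structure}). Thus all the additional hypotheses listed above are removed, and the topology of $\Ho(\Omega)$ is replaced by that of $X$. To our knowledge, for merely continuous $f$ even the boundedness of the attractor in $H^2(\Omega)$ is new, also when $a\equiv1$.

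The $H^2$ estimate is the main difficulty. The usual proofs either differentiate the equation in time or use the H\"older continuity of $t\mapsto f(u(t))$, and neither is possible here. Linear theory does not suffice, since a solution of $w_t-\Delta w=F(t,x)$ with $F$ continuous may leave $H^2(\Omega)$ (Remark \ref{linear}). We use instead that $f(u)\nabla u$ is a gradient. This makes the time increments of $f(u)$ small in a weak sense wherever $\nabla u$ is not small. Where $\nabla u$ is small, an integration by parts gives the required gain.

\section{Existence of solutions}

We write $\|\cdot\|$ for the norm of $L^2$ and put $\|v\|_{\Ho}=\|\nabla v\|$. The symbol $(\cdot,\cdot)$ denotes the scalar product of $L^2(\Omega)$ and the duality between $L^q(\Omega)$ and $L^p(\Omega)$, where $q=p/(p-1)$. Let $A=-\Delta$ with $D(A)=H^2(\Omega)\cap\Ho(\Omega)$. Its eigenvalues are $\lambda_1\le\lambda_2\le\dots$, its orthonormal eigenfunctions are $e_j$, and $P_j$ is the orthogonal projection onto the span of $e_1,\dots,e_j$. The semigroup $S(t)=e^{-tA}$ is strongly continuous and contractive in $L^r(\Omega)$ for $1\le r<\infty$. Its kernel is symmetric and satisfies
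\begin{equation}
0\le\mathcal{H}(t,x,z)\le(4\pi t)^{-n/2}e^{-|x-z|^2/4t}. \label{gauss}
\end{equation}

Conditions (\ref{Ha}) and (\ref{Hf}) are always assumed. In this section $h$ may depend on time, with $h\in L^2(0,T;L^2(\Omega))$ for all $T>0$. We put $\mathcal{F}(s)=\int_0^sf(r)dr$. By (\ref{Hf}),
\begin{equation}
|f(s)|\le C_0(1+|s|^{p-1}),\qquad f(s)\sgn s\le C_0-\alpha_1|s|^{p-1}, \label{f2}
\end{equation}
where $C_0$ depends only on $\kappa,\alpha_1,\alpha_2$ and $\max_{[-1,1]}|f|$.

\begin{definition}
A function $u$ is a weak solution of (\ref{P}) if it belongs to $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;\Ho(\Omega))\cap L^p(0,T;L^p(\Omega))$ for all $T>0$, the coefficient $b(t)=a(\|u(t)\|_{\Ho}^2)$ is locally integrable on $(0,\infty)$, and
\begin{equation}
\frac{d}{dt}(u,v)+b(t)(\nabla u,\nabla v)=(f(u)+h,v)\quad\text{in }\mathcal{D}'(0,\infty) \label{weak}
\end{equation}
for all $v\in\Ho(\Omega)\cap L^p(\Omega)$.

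It is regular if $u\in L^\infty(\varepsilon,T;\Ho(\Omega))\cap L^2(\varepsilon,T;D(A))$ for all $0<\varepsilon<T$. It is strong if $u\in L^\infty(0,T;\Ho(\Omega)\cap L^p(\Omega))\cap L^2(0,T;D(A))$ and $u_t\in L^2(0,T;L^2(\Omega))$ for all $T>0$.
\end{definition}

These are the notions used in \cite{CMV}. The condition on $b$ gives a meaning to (\ref{weak}), and it holds automatically if $a$ grows at most linearly or if $u$ is regular. The next lemma gives a meaning to the initial condition. The test functions in its proof are classical, but we apply them to an arbitrary weak solution rather than to an approximation scheme.

\begin{lemma}\label{energy}
Let $u$ be a weak solution and $F=f(u)+h$. Then $b\in L^1(0,T)$ for all $T>0$, $u\in C([0,\infty);L^2(\Omega))$, and for $0\le s\le t$
\begin{equation}
\frac12\|u(t)\|^2+\int_s^tb\|u\|_{\Ho}^2dr=\frac12\|u(s)\|^2+\int_s^t(F,u)dr. \label{L2}
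\end{equation}
If $u(s)\in L^p(\Omega)$, then also
\begin{equation}
\frac1p\|u(t)\|_{L^p}^p+\frac{\alpha_1}{2}\int_s^t\|u\|_{L^{2p-2}}^{2p-2}dr\le\frac1p\|u(s)\|_{L^p}^p+\frac{1}{2\alpha_1}\int_s^t\|C_0+|h|\|^2dr. \label{Lp}
\end{equation}
\end{lemma}

\begin{proof}
We have $F\in L^q(0,T;L^q(\Omega))$. By (\ref{weak}) the functions $(u,e_j)$ are locally absolutely continuous on $(0,\infty)$, so $u$ has a representative which is weakly continuous in $L^2(\Omega)$ on that interval. For $\delta>0$ the function $u_\delta=S(\delta)u$ solves $u_\delta'+bAu_\delta=S(\delta)F$ and is locally absolutely continuous with values in $L^2(\Omega)$. Let $\beta$ be Lipschitz and nondecreasing with $\beta(0)=0$, and let $\widehat\beta(r)=\int_0^r\beta$. For $0<s\le t$,
\begin{equation}
\int_\Omega\widehat\beta(u_\delta(t))dx+\int_s^tb\,(Au_\delta,\beta(u_\delta))dr=\int_\Omega\widehat\beta(u_\delta(s))dx+\int_s^t(S(\delta)F,\beta(u_\delta))dr. \label{beta}
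\end{equation}
The second term is nonnegative. We can let $\delta\to0$ in the other three, because $u_\delta(r)\to u(r)$ in $L^2(\Omega)$ for each $r$, $\beta(u_\delta)\to\beta(u)$ in $L^p(0,T;L^p(\Omega))$, and $S(\delta)F\to F$ in $L^q(0,T;L^q(\Omega))$.

For $\beta(r)=r$ the second term converges by monotone convergence, and we get (\ref{L2}) for $s>0$. Hence $b\|u\|_{\Ho}^2\in L^1(0,T)$. Separating the times at which $\|u\|_{\Ho}^2\le\rho$ from the others, we find
\begin{equation}
\int_0^tb\,dr\le t\max_{[0,\rho]}a+\frac1\rho\int_0^tb\|u\|_{\Ho}^2dr\qquad\text{for all }\rho>0. \label{bint}
\end{equation}
Thus $b\in L^1(0,T)$, and the preceding argument is valid up to $s=0$. By (\ref{L2}) the norm of $u$ is continuous, so $u$ is strongly continuous.

Finally, take $\beta(r)=\min\{|r|,l\}^{p-1}\sgn r$. By (\ref{f2}),
\[
F\beta(u)\le(C_0+|h|)|\beta(u)|-\alpha_1\beta(u)^2\le\frac{(C_0+|h|)^2}{2\alpha_1}-\frac{\alpha_1}{2}\beta(u)^2 .
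\]
We drop the second term of (\ref{beta}), let $\delta\to0$, insert this inequality and let $l\to\infty$. This gives (\ref{Lp}).
\end{proof}

\begin{theorem}\label{regular}
Every weak solution $u$ is regular, belongs to $C((0,\infty);\Ho(\Omega))$ and satisfies $u_t\in L^2(\varepsilon,T;L^2(\Omega))$ for $0<\varepsilon<T$. It is strong if $u(0)\in\Ho(\Omega)\cap L^p(\Omega)$. If $\|u(0)\|\le R$, then
\begin{gather}
\sup_{[0,T]}\|u\|^2+\int_0^T\big(b\|u\|_{\Ho}^2+\|u\|_{L^p}^p\big)dt\le C, \label{est1}\\
\sup_{[\varepsilon,T]}\|u\|_{\Ho}^2+\int_\varepsilon^T\big(\|Au\|^2+\|f(u)\|^2\big)dt\le C/\varepsilon, \label{est2}
\end{gather}
where $C$ depends only on $R,T,h,\Omega,m,p,\alpha_1$ and $C_0$.
\end{theorem}

\begin{proof}
From (\ref{L2}), (\ref{f2}) and Young's inequality,
\begin{equation}
\frac{d}{dt}\|u\|^2+b\|u\|_{\Ho}^2+2\alpha_1\|u\|_{L^p}^p\le\frac{\|C_0+|h|\|^2}{m\lambda_1}. \label{diss}
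\end{equation}
This gives (\ref{est1}). So there is $s\in(0,\varepsilon)$ with $\|u(s)\|_{\Ho}^2+\|u(s)\|_{L^p}^p\le C/\varepsilon$. By (\ref{Lp}) and (\ref{f2}), $\int_s^T\|f(u)\|^2dt\le C/\varepsilon$. Multiplying the equation for $P_ju$ by $AP_ju$, we get
\[
\frac{d}{dt}\|P_ju\|_{\Ho}^2+m\|AP_ju\|^2\le\frac1m\|f(u)+h\|^2 .
\]
Integrating from $s$ and letting $j\to\infty$ yields (\ref{est2}). In particular $b$ is bounded on $[\varepsilon,T]$. Hence $u_t=-bAu+f(u)+h\in L^2(\varepsilon,T;L^2(\Omega))$, and so $u\in C([\varepsilon,T];\Ho(\Omega))$. If $u(0)\in\Ho(\Omega)\cap L^p(\Omega)$, the same argument with $s=0$ shows that $u$ is strong.
\end{proof}

\begin{lemma}\label{limit}
Let $a_k,f_k$ satisfy (\ref{Ha}) and (\ref{Hf}) with constants independent of $k$, and let $a_k\to a$ and $f_k\to f$ locally uniformly. Let $u_k$ be weak solutions of the corresponding problems, with $u_k(0)\to u_0$ in $L^2(\Omega)$. Then a subsequence converges in $C([\varepsilon,T];L^2(\Omega))$, for all $0<\varepsilon<T$, to a weak solution $u$ of (\ref{P}) with $u(0)=u_0$.
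\end{lemma}

\begin{proof}
Estimates (\ref{est1}) and (\ref{est2}) are uniform in $k$. Hence the functions $b_k=a_k(\|u_k\|_{\Ho}^2)$ are uniformly bounded on $[\varepsilon,T]$, and $u_k'$ is bounded in $L^2(\varepsilon,T;L^2(\Omega))$. We use the Ascoli--Arzel\`a theorem, the inequality $\|v\|_{\Ho}^2\le\|v\|\|Av\|$ and a diagonal argument. Along a subsequence,
\[
u_k\to u\quad\text{in }C([\varepsilon,T];L^2(\Omega))\cap L^2(\varepsilon,T;\Ho(\Omega))\quad\text{for all }0<\varepsilon<T,
\]
and also a.e.\ in $\Omega\times(0,\infty)$ and in $\Ho(\Omega)$ for a.a.\ $t$. Therefore $b_k\to a(\|u\|_{\Ho}^2)$ a.e.\ and boundedly on $[\varepsilon,T]$, and $f_k(u_k)\rightharpoonup f(u)$ in $L^2(\varepsilon,T;L^2(\Omega))$. So $u$ satisfies (\ref{weak}), and by (\ref{est1}) it is a weak solution.

By (\ref{weak}), (\ref{bint}) and (\ref{est1}), for $0<t\le1$ and $\rho>0$,
\[
|(u_k(t)-u_k(0),e_j)|\le C_j\Big(t\sup_i\max_{[0,\rho]}a_i+\rho^{-1}+t^{1/p}\Big).
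\]
Letting $k\to\infty$, then $t\to0$ and then $\rho\to\infty$, we obtain $u(0)=u_0$.
\end{proof}

\begin{theorem}\label{existence}
For every $u_0\in L^2(\Omega)$, problem (\ref{P}) has a weak solution.
\end{theorem}

\begin{proof}
Choose Lipschitz functions $a_k\ge m$, constant on $[k,\infty)$, with $|a_k-a|\le1/k$ on $[0,k]$. Choose $\widetilde f_k\in C^1(\mathbb{R})$ with $|\widetilde f_k-f|\le1/(k+1)$ on $[-k-1,k+1]$. Let $\chi_k$ be a smooth function with $0\le\chi_k\le1$, supported in that interval and equal to $1$ on $[-k,k]$. Put
\[
f_k(s)=\chi_k(s)\widetilde f_k(s)-(1-\chi_k(s))\alpha_1|s|^{p-2}s .
\]
Then $f_k\in C^1(\mathbb{R})$, $f_k'\le\eta_k$ for some $\eta_k$, and $f_k$ satisfies (\ref{Hf}) with $\kappa+1$ in place of $\kappa$.

It is proved in \cite[Section 2]{CMV}, by the Galerkin method, that (\ref{P}) has a regular solution for each $u_0\in L^2(\Omega)$ if, in addition to (\ref{Ha}) and (\ref{Hf}), $f\in C^1$, $f'$ is bounded above and $a$ grows at most linearly. We apply this to $(a_k,f_k)$ and use Lemma \ref{limit}.
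\end{proof}

\section{Regularity of solutions}

From now on $h\in L^2(\Omega)$ does not depend on time. The space $X=D(A)\cap L^{2p-2}(\Omega)$ carries the norm $\|Av\|+\|v\|_{L^{2p-2}}$. By (\ref{diss}) there is $R_0$ such that every weak solution satisfies
\begin{equation}
\|u(t)\|^2\le e^{-m\lambda_1t}\|u(0)\|^2+R_0^2. \label{absorb}
\end{equation}

Functions on $\Omega$ are extended by zero unless stated otherwise. We denote by $\langle v\rangle_{x,\rho}$ the mean of $v$ over the ball of centre $x$ and radius $\rho$, and by $\M v(x)=\sup_{\rho>0}\langle|v|\rangle_{x,\rho}$ the maximal function. The operator $\M$ is bounded in $L^r(\mathbb{R}^n)$ for $r>1$, and $|\varphi*v|\le\|\varphi\|_{L^1}\M v$ if $\varphi\ge0$ is radial and nonincreasing \cite[Chapters I and III]{Stein}.

\subsection{A pointwise bound}

Let $R,\varepsilon>0$, and let $u$ be a weak solution with $\|u(0)\|\le R$. By (\ref{absorb}), and by (\ref{est2}) applied to the translates of $u$, there is $M=M(R,\varepsilon)$ such that $m\le b(t)\le M$ for all $t\ge\varepsilon$. Moreover, $b$ is continuous there. As in \cite{CVV,CMV}, we rescale time by
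\begin{equation}
\tau=\int_\varepsilon^tb(r)dr,\qquad w(\tau)=u(t),\qquad c(\tau)=1/b(t)\in[1/M,1/m]. \label{rescale}
\end{equation}
Then $w\in L^2(0,T;D(A))\cap H^1(0,T;L^2(\Omega))$ for all $T>0$, and
\begin{equation}
w'+Aw=c(\tau)(f(w)+h). \label{w}
\end{equation}

\begin{lemma}\label{pointwise}
There is $C_1=C_1(R,\varepsilon)$ such that, for all $t\ge2\varepsilon$,
\[
|u(t,x)|\le C_1(1+\M h(x))^{1/(p-1)}\quad\text{for a.a. }x\in\Omega .
\]
\end{lemma}

\begin{proof}
Let $l\ge1$ be an integer and $\nu=\alpha_1l^{p-2}/M$. Let $v\ge0$ solve
\[
v'+Av+\nu v=(C_0+|h|)/m,\qquad v(0)=|w(0)|\in\Ho(\Omega).
\]
On the set where $w>v+l$ we have $w^{p-1}\ge l^{p-2}v$. So on this set (\ref{f2}) gives
\[
c(\tau)(f(w)+h)\le(C_0+|h|)/m-\nu v .
\]
Testing the equation for $w-v$ with $(w-v-l)^+$, we see that $\|(w-v-l)^+\|$ is nonincreasing. It vanishes at $\tau=0$, so $w\le l+v$. The same argument applies to $-w$.

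If $t\ge2\varepsilon$, then $\tau\ge m\varepsilon$, and (\ref{gauss}) yields
\[
v(\tau)\le S(\tau)|w(0)|+\frac1m\int_0^\tau e^{-\nu\sigma}S(\sigma)(C_0+|h|)d\sigma\le C+\frac{C_0+\M h}{m\nu}.
\]
Hence $|u(t,x)|\le l+C+Cl^{2-p}(1+\M h(x))$ for a.a.\ $x$ and all integers $l\ge1$, with $C$ independent of $l$. At each $x$ we take for $l$ the integer part of $(1+\M h(x))^{1/(p-1)}$.
\end{proof}

\subsection{An estimate in $H^2(\Omega)$ for the semilinear heat equation}

In this subsection $f$ is any continuous function, and (\ref{Hf}) is not used. Fix $T\in(0,1]$, $c_0>0$, $h\in L^2(\Omega)$, and nonnegative $W,g\in L^2(\Omega)$ such that
\begin{equation}
|f(r)|\le g(x)\quad\text{whenever }|r|\le W(x). \label{dom}
\end{equation}
Let $\mathcal{W}$ be the set of functions $w\in L^2(-T,0;D(A))\cap H^1(-T,0;L^2(\Omega))$ such that:
\begin{enumerate}
\item $w$ solves (\ref{w}) on $(-T,0)$ for some measurable $c$ with $|c|\le c_0$;
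\item $|w(\tau)|\le W$ a.e.\ in $\Omega$, for all $\tau\in[-T,0]$;
\item $w(0)\in D(A)$.
\end{enumerate}
The function $c$ may depend on $w$. Put $\Lambda=\|W\|+\|g\|+\|h\|$. Throughout this subsection the constants $C$ depend only on $\Omega$, $T$ and $c_0$.

\begin{proposition}\label{key}
We have $\|Aw(0)\|\le C\Lambda$ for all $w\in\mathcal{W}$. The set $\{w(0):w\in\mathcal{W}\}$ is relatively compact in $D(A)$.
\end{proposition}

The proof requires some notation and three lemmas. We use the following Gaussian estimates. There is $\theta_0>0$ such that, with $\Gamma_\sigma(x)=\sigma^{-n/2}e^{-\theta_0|x|^2/\sigma}$,
\begin{equation}
|\nabla_x^i\partial_\sigma^j\mathcal{H}(\sigma,x,z)|\le C\sigma^{-j-i/2}\Gamma_\sigma(x-z),\qquad0<\sigma\le2,\quad i\le1,\quad j\le2. \label{kernel}
\end{equation}
For $i+2j\le2$ this is \cite[Chapter IV, Theorem 16.3]{LSU}. The other cases follow by composing kernels, since $A^jS(\sigma)=S(\sigma')(AS(\sigma'))^j$ with $\sigma'=\sigma/(j+1)$. A decomposition into dyadic annuli shows that
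\begin{equation}
\int_{\mathbb{R}^n}\Big(1+\frac{|x-z|}{\sqrt\sigma}\Big)\Gamma_\sigma(x-z)|v(z)|dz\le C\sup_{\rho\ge\sqrt\sigma}\langle|v|\rangle_{x,\rho}\le C\M v(x). \label{annuli}
\end{equation}

Let $w\in\mathcal{W}$ and $\phi=w(0)$. For $0<s\le T/2$ put
\[
y_s=w(-s)-\phi,\qquad D_s=f(w(-s))-f(\phi),\qquad B_s=AS(s)D_s .
\]
Let $V\in H^1(\mathbb{R}^n)^n$ be an extension of $\nabla\phi$ with $\|V\|_{H^1}\le C\|A\phi\|$. Define on $\mathbb{R}^n$
\[
U=W+g+|h|+|\nabla V|,\qquad N=\M U,\qquad Q(x,z)=N(x)^{1-\theta}N(z)^\theta,
\]
where $\theta=1/(2n)$. Then $|A\phi|\le\sqrt n\,|\nabla V|$ and $U\le N$ a.e., and
\begin{equation}
\|N\|\le C\|U\|\le C(\|A\phi\|+\Lambda). \label{U}
\end{equation}

The mean $\langle U\rangle_{x,\rho}$ is bounded both by $N(x)$ and by $(1+|x-z|/\rho)^nN(z)$. Interpolating these bounds, in the manner of Hedberg \cite{Hed}, we get
\begin{equation}
\langle U\rangle_{x,\rho}\le(1+|x-z|/\rho)^{1/2}Q(x,z). \label{hed}
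\end{equation}
By (\ref{annuli}) and (\ref{hed}), the function $N_s=\sup_{\sigma>0}\min\{1,(\sigma/s)^{1/4}\}\,\Gamma_\sigma*U$ satisfies
\begin{equation}
N_s(x)\le C(1+|x-z|/\sqrt s)^{1/2}Q(x,z)\quad\text{for all }x,z. \label{Ns}
\end{equation}
Taking $z=x$ gives $N_s\le CN$.

\begin{lemma}\label{increments}
For a.a.\ $x,z$,
\begin{equation}
|V(x)-V(z)|\le C|x-z|\,(Q(x,z)+N(z)). \label{oscV}
\end{equation}
For $0<s\le T/2$,
\begin{equation}
|y_s|+\sqrt s\,|\nabla y_s|\le CsN_s\quad\text{a.e. in }\Omega. \label{y}
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is a variant of the pointwise inequality for Sobolev functions (see \cite{Haj}). Let $x\ne z$ be Lebesgue points of $V$ and $d=|x-z|$. By Poincar\'e's inequality on balls and (\ref{hed}),
\[
|V(x)-\langle V\rangle_{x,d}|\le C\sum_{l\ge0}2^{-l}d\,\langle U\rangle_{x,2^{-l}d}\le Cd\,Q(x,z).
\]
In the same way $|V(z)-\langle V\rangle_{z,2d}|\le CdN(z)$. Poincar\'e's inequality on the ball of centre $z$ and radius $2d$ gives $|\langle V\rangle_{x,d}-\langle V\rangle_{z,2d}|\le CdN(z)$. This proves (\ref{oscV}).

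For (\ref{y}), set $S(\sigma)=0$ for $\sigma<0$ and define
\[
E_1(\sigma)=S(\sigma-s)-S(\sigma),\qquad E_2(\sigma)=S(\sigma-s)-2S(\sigma)+S(\sigma+s).
\]
Let $F(\sigma)=c(-\sigma)(f(w(-\sigma))+h)$. The variation of constants formula, applied to $w(-s)$, $\phi$ and $S(s)\phi$, gives
\begin{align}
y_s&=E_1(T)w(-T)+\int_0^TE_1(\sigma)F(\sigma)d\sigma, \label{y1}\\
y_s&=\int_0^sS(\sigma)A\phi\,d\sigma+E_2(T)w(-T)+\int_0^TE_2(\sigma)F(\sigma)d\sigma. \label{y2}
\end{align}
In the second line we used $\phi-S(s)\phi=\int_0^sS(\sigma)A\phi\,d\sigma$. The functions $F(\sigma)$, $w(-T)$ and $A\phi$ are all bounded in modulus by $CU$. For any $v$ with $|v|\le CU$, (\ref{kernel}) implies
\begin{equation}
|\nabla^iA^jS(\sigma)v|\le C\sigma^{-j-i/2}\max\{1,(s/\sigma)^{1/4}\}N_s. \label{Sv}
\end{equation}

We estimate $\nabla y_s$ from (\ref{y1}) and $y_s$ from (\ref{y2}). For $\sigma<2s$ we apply (\ref{Sv}) with $j=0$ to each term separately. Since
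\[
\int_0^{3s}r^{-i/2}\max\{1,(s/r)^{1/4}\}dr\le Cs^{1-i/2},\qquad i=0,1,
\]
this range contributes at most $C\sqrt sN_s$ to $|\nabla y_s|$ and $CsN_s$ to $|y_s|$. For $\sigma\ge2s$ we write
\[
E_1(\sigma)=\int_{\sigma-s}^\sigma AS(r)dr,\qquad E_2(\sigma)=\int_{-s}^s(s-|r|)A^2S(\sigma+r)dr .
\]
Then (\ref{Sv}) gives $|\nabla E_1(\sigma)v|\le Cs\sigma^{-3/2}N_s$ and $|E_2(\sigma)v|\le Cs^2\sigma^{-2}N_s$. Integrating over $(2s,T)$, and taking $\sigma=T$ for the terms containing $w(-T)$, we obtain (\ref{y}).
\end{proof}

The next lemma is where we use that the nonlinearity is a function of $w$ alone. It improves the trivial bound $|B_s|\le Cs^{-1}N$ at the points where $|V|$ is large compared with $\sqrt s$.

\begin{lemma}\label{cancel}
There is a function $\Theta\ge0$, independent of $s$, such that $\|\Theta\|_{L^1}\le C\|U\|^2$ and
\[
|V|\,|B_s|\le s^{-1/2}\Theta\quad\text{a.e. in }\Omega,\qquad0<s\le T/2 .
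\]
\end{lemma}

\begin{proof}
If $v\in\Ho(\Omega)$ and $|v|\le W$, then $\mathcal{F}(v)\in W_0^{1,1}(\Omega)$ and $\nabla\mathcal{F}(v)=f(v)\nabla v$. This follows by truncating $v$ and using (\ref{dom}) and dominated convergence. Hence $Y=\mathcal{F}(w(-s))-\mathcal{F}(\phi)$ belongs to $W_0^{1,1}(\Omega)$, and
\[
|Y|\le g|y_s|,\qquad\nabla Y=f(w(-s))\nabla y_s+D_sV .
\]
For fixed $z\in\Omega$ we rewrite the last identity as
\[
D_s(x)V(z)=\nabla Y(x)-f(w(-s,x))\nabla y_s(x)-D_s(x)(V(x)-V(z)).
\]
We multiply by $-\partial_s\mathcal{H}(s,x,z)$, which is the kernel of $AS(s)$, and integrate in $x$. In the term with $\nabla Y$ we integrate by parts. By (\ref{kernel}),
\[
|V(z)||B_s(z)|\le\frac Cs\int_\Omega\Gamma_s(x-z)g(x)\Big(\frac{|y_s(x)|}{\sqrt s}+|\nabla y_s(x)|+|V(x)-V(z)|\Big)dx .
\]
By Lemma \ref{increments} and (\ref{Ns}), the expression in parentheses is at most
\[
C\sqrt s\,(1+|x-z|/\sqrt s)\,(Q(x,z)+N(z)).
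\]
Since $g\le N$, (\ref{annuli}) gives the required inequality with
\[
\Theta=C\big(N^\theta\M(N^{2-\theta})+N\M N\big).
\]
The operator $\M$ is bounded in $L^{2/(2-\theta)}$ and in $L^2$. So H\"older's inequality yields $\|\Theta\|_{L^1}\le C\|N\|^2\le C\|U\|^2$.
\end{proof}

We deal with the points where $V$ is small by a truncation, in the spirit of Maz'ya's method of passing from weak to strong type inequalities \cite{Maz}.

\begin{lemma}\label{trunc}
Let $0<\delta\le T/2$, and let $\omega\in L^2(\Omega)$ satisfy $|D_s|\le\omega$ for $0<s\le\delta$. Then
\[
\int_0^\delta|(B_s,A\phi)|ds\le C\|\omega\|^{2/3}\|U\|^{4/3}.
\]
\end{lemma}

\begin{proof}
We may assume $\omega\ne0$ and $U\ne0$. By (\ref{kernel}) and (\ref{annuli}),
\begin{equation}
s|B_s|+s^{3/2}|\nabla B_s|\le\omega^*:=C\M\omega,\qquad0<s\le\delta. \label{triv}
\end{equation}
Let $L>0$ and $\zeta_s=|V|/(Ls^{3/2})$. Put
\[
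\widetilde B_s=(B_s-\zeta_s)^+-(-B_s-\zeta_s)^+,\qquad\Omega_s=\{x\in\Omega:|B_s|>\zeta_s\}.
\]
Since $B_s\in\Ho(\Omega)$ and $0\le\zeta_s\in H^1(\Omega)$, we have $\widetilde B_s\in\Ho(\Omega)$. Also,
\[
|B_s-\widetilde B_s|=\min\{|B_s|,\zeta_s\},\qquad|\nabla\widetilde B_s||V|\le\mathbf{1}_{\Omega_s}\big(|\nabla B_s||V|+\zeta_s|\nabla V|\big).
\]
From $(B_s,A\phi)=(\nabla\widetilde B_s,V)+(B_s-\widetilde B_s,A\phi)$ we deduce
\begin{equation}
|(B_s,A\phi)|\le\int_{\Omega_s}|\nabla B_s||V|dx+C\int_\Omega\min\{|B_s|,\zeta_s\}|\nabla V|dx. \label{split}
\end{equation}

We now integrate in $s$ at a fixed point $x$. Both integrands vanish if $V(x)=0$, so let $V(x)\ne0$. If $x\in\Omega_s$, then $\sqrt s>|V|/(L\omega^*)$ by (\ref{triv}). Therefore
\[
\int_0^\delta\mathbf{1}_{\Omega_s}|\nabla B_s||V|ds\le\omega^*|V|\int_{|V|^2/(L\omega^*)^2}^\infty s^{-3/2}ds=2L(\omega^*)^2 .
\]
For the second integrand we use Lemma \ref{cancel} and split the integral at $s=|V|^2/(L\Theta)$:
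\[
\int_0^\delta\min\{|B_s|,\zeta_s\}ds\le\int_0^\infty\min\Big\{\frac{\Theta}{|V|s^{1/2}},\frac{|V|}{Ls^{3/2}}\Big\}ds=4\sqrt{\Theta/L}.
\]
These bounds are trivial where $\omega^*$ or $\Theta$ vanishes. By Tonelli's theorem and the Cauchy--Schwarz inequality, (\ref{split}) yields
\[
\int_0^\delta|(B_s,A\phi)|ds\le CL\|\omega\|^2+CL^{-1/2}\|U\|^2 .
\]
It remains to take $L=(\|U\|/\|\omega\|)^{4/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1: a formula for $A\phi$.} As in the classical theory for H\"older continuous forcing, we subtract the final value of the nonlinearity. For $0<s\le T/2$ put
\[
\mu_s(\lambda)=\int_0^sc(-\sigma)\lambda e^{-\sigma\lambda}d\sigma,\qquad Z_s=AS(s)w(-s)+\mu_s(A)(f(\phi)+h).
\]
Since $|\mu_s(\lambda)|\le c_0$ for $\lambda>0$, the operator $\mu_s(A)$ has norm at most $c_0$ in $L^2(\Omega)$. By (\ref{y}),
\begin{equation}
\|AS(s/2)w(-s)\|\le\|A\phi\|+2s^{-1}\|y_s\|\le C\|U\|. \label{half}
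\end{equation}
So $Z_s$ is bounded in $L^2(\Omega)$. Since $(Z_s,e_j)\to(A\phi,e_j)$ as $s\to0$, we have $Z_s\rightharpoonup A\phi$. Equation (\ref{w}) gives $\frac{d}{ds}(Z_s,e_j)=-c(-s)(B_s,e_j)$, and hence
\[
Z_r=Z_\delta+\int_r^\delta c(-s)B_sds,\qquad0<r<\delta\le T/2 .
\]
Letting $r\to0$, we obtain
\begin{equation}
(A\phi,\psi)=(Z_\delta,\psi)+\int_0^\delta c(-s)(B_s,\psi)ds \label{rep}
\end{equation}
for every $\psi\in L^2(\Omega)$ such that $s\mapsto(B_s,\psi)$ is integrable on $(0,\delta)$.

\emph{Step 2: boundedness.} Take $\delta=T/2$, $\omega=2g$ and $\psi=A\phi$. Since $|w(-\delta)|\le W$, we have $\|Z_\delta\|\le C\Lambda$. By (\ref{rep}), Lemma \ref{trunc} and (\ref{U}),
\[
\|A\phi\|^2\le C\Lambda\|A\phi\|+C\Lambda^{2/3}(\|A\phi\|+\Lambda)^{4/3}.
\]
Hence $\|A\phi\|\le C\Lambda$, and so $\|U\|+\|N\|\le C\Lambda$.

\emph{Step 3: compactness.} For $l>0$ the set $\Xi_l=\{W>l\}\cup\{N>l\}$ has measure at most $C\Lambda^2/l^2$. Outside it, (\ref{y}) gives $|y_s|\le C\delta l$ for $s\le\delta$. So in Lemma \ref{trunc} we may take
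\[
\omega=2g\mathbf{1}_{\Xi_l}+\sup\{|f(r)-f(r')|:|r|,|r'|\le l,\ |r-r'|\le C\delta l\}.
\]
Choosing first $l$ large and then $\delta$ small makes $\|\omega\|$ as small as we wish, uniformly in $w\in\mathcal{W}$. Thus
\[
I(\delta):=\sup_{w\in\mathcal{W}}\int_0^\delta|(B_s,A\phi)|ds\to0\quad\text{as }\delta\to0 .
\]
By Step 2, every sequence of final values $\phi$ has a subsequence converging a.e. By (\ref{dom}), the functions $f(\phi)+h$ therefore form a relatively compact subset of $L^2(\Omega)$. With $P_j^\perp=\mathrm{Id}-P_j$, it follows that
\[
r_j:=\sup_{w\in\mathcal{W}}\|P_j^\perp(f(\phi)+h)\|\to0\quad\text{as }j\to\infty .
\]

Now use (\ref{rep}) with $\psi=P_j^\perp A\phi=A\phi-P_jA\phi$. By (\ref{half}), $\|P_j^\perp Z_\delta\|\le C\Lambda e^{-\delta\lambda_j/2}+c_0r_j$. Also $|(B_s,P_jA\phi)|\le C\Lambda\lambda_j\|D_s\|$, and the choice of $\omega$ above shows that $J(\delta):=\sup_{w\in\mathcal{W}}\sup_{s\le\delta}\|D_s\|\to0$ as $\delta\to0$. Therefore
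\[
\|P_j^\perp A\phi\|^2\le C\Lambda^2e^{-\delta\lambda_j/2}+C\Lambda r_j+c_0I(\delta)+C\Lambda\,\delta\lambda_jJ(\delta).
\]
Fix $L>0$ and take $\delta=L/\lambda_j$, which is at most $T/2$ for large $j$. Then
\[
\limsup_{j\to\infty}\sup_{w\in\mathcal{W}}\|P_j^\perp A\phi\|^2\le C\Lambda^2e^{-L/2}.
\]
Since $L$ is arbitrary, the left-hand side is zero. Together with Step 2, this shows that $\{Aw(0):w\in\mathcal{W}\}$ is relatively compact in $L^2(\Omega)$.
\end{proof}

\begin{remark}\label{linear}
The $H^2$ bound fails for a general continuous right-hand side. Let $\Omega=(0,\pi)$, let $\chi\in C_c(1,2)$ be nonnegative and not identically zero, and put
\[
F(-s,x)=\sum_{l\ge1}l^{-1/2}\chi(4^ls)\sin(2^lx).
\]
Then $F$ is continuous on $[-1,0]\times\overline\Omega$. If $w'+Aw=F$ and $w(-1)=0$, then $w(0)$ is a nonzero multiple of $\sum_ll^{-1/2}4^{-l}\sin(2^lx)$, which is not in $H^2(\Omega)$.
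\end{remark}

\subsection{The smoothing property}

We return to problem (\ref{P}).

\begin{theorem}\label{smoothing}
Assume (\ref{Ha}), (\ref{Hf}) and $h\in L^2(\Omega)$. For all $R,t_0>0$ the set
\[
\{u(t):u\text{ is a weak solution},\ \|u(0)\|\le R,\ t\ge t_0\}
\]
is a relatively compact subset of $X$. Every weak solution belongs to $C((0,\infty);X)\cap C^1((0,\infty);L^2(\Omega))$.
\end{theorem}

\begin{proof}
Let $\varepsilon=t_0/3$. With $C_1$ from Lemma \ref{pointwise}, put
\[
W=C_1(1+\M h)^{1/(p-1)},\qquad g=C_0(1+W^{p-1})\quad\text{in }\Omega .
\]
Then $W\in L^{2p-2}(\Omega)\subset L^2(\Omega)$, $g\in L^2(\Omega)$, and (\ref{dom}) holds. Take $c_0=1/m$ and $T=\min\{1,m\varepsilon\}$. Let $\mathcal{C}$ be the closure in $D(A)$ of $\{w(0):w\in\mathcal{W}\}$. It is compact in $D(A)$ by Proposition \ref{key}. Its elements are bounded in modulus by $W$, so by dominated convergence it is also compact in $X$.

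Let $t\ge3\varepsilon$ be such that $u(t)\in D(A)$. Under (\ref{rescale}) the interval $[2\varepsilon,t]$ becomes an interval of length at least $T$. By Lemma \ref{pointwise}, a translate of $w$ therefore belongs to $\mathcal{W}$ and has final value $u(t)$. Thus $u(t)\in\mathcal{C}$ for a.a.\ $t\ge t_0$. Since $u$ is continuous in $L^2(\Omega)$ and $\mathcal{C}$ is closed there, this holds for all $t\ge t_0$.

On a compact subset of $X$ the topologies of $X$ and $L^2(\Omega)$ agree. Hence $u\in C((0,\infty);X)$. By (\ref{f2}) the map $v\mapsto f(v)$ is continuous from $L^{2p-2}(\Omega)$ to $L^2(\Omega)$. So
\begin{equation}
\Phi(v)=-a(\|v\|_{\Ho}^2)Av+f(v)+h \label{Phi}
\end{equation}
is continuous from $X$ to $L^2(\Omega)$, and $u_t=\Phi(u)$ is continuous on $(0,\infty)$.
\end{proof}

\section{Existence and structure of attractors}

For a normed space $Y$ we write $\dist_Y(B,B')=\sup_{v\in B}\inf_{v'\in B'}\|v-v'\|_Y$.

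\subsection{Weak solutions}

Let $K^+$ be the set of all weak solutions, and put
\[
G(t,u_0)=\{u(t):u\in K^+,\ u(0)=u_0\}.
\]
These sets are nonempty by Theorem \ref{existence}. Translates of weak solutions are weak solutions. So are concatenations, because by Lemma \ref{energy} equation (\ref{weak}) can be integrated up to $t=0$. Hence $G$ is a strict multivalued semiflow in $L^2(\Omega)$, that is, $G(0,u_0)=\{u_0\}$ and $G(t+s,u_0)=G(t,G(s,u_0))$.

A complete trajectory is a map $\gamma:\mathbb{R}\to L^2(\Omega)$ such that $\gamma(s+\cdot)|_{[0,\infty)}\in K^+$ for all $s\in\mathbb{R}$. Let $\mathbb{F}$ be the set of complete trajectories, and $\mathbb{K}$ the set of those which are bounded in $L^2(\Omega)$.

\begin{theorem}\label{attractor}
Assume (\ref{Ha}), (\ref{Hf}) and $h\in L^2(\Omega)$. Then $\mathcal{A}=\{\gamma(0):\gamma\in\mathbb{K}\}$ is the global attractor of $G$. It is a nonempty, compact and connected subset of $X$, it satisfies $G(t,\mathcal{A})=\mathcal{A}$ for all $t\ge0$, and
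\begin{equation}
\dist_X(G(t,B),\mathcal{A})\to0\quad\text{as }t\to\infty \label{attr}
\end{equation}
for every set $B$ bounded in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
Let $B_0=\{v:\|v\|^2\le R_0^2+1\}$, and let $\mathcal{C}$ be the closure in $X$ of $\bigcup_{t\ge1}G(t,B_0)$. By Theorem \ref{smoothing}, $\mathcal{C}$ is compact in $X$. By (\ref{absorb}) it absorbs every bounded set of $L^2(\Omega)$, so it contains $\mathcal{A}$.

Let $u_k\in K^+$ have bounded initial values, and let $t_k\to\infty$. For each $t\in\mathbb{R}$ we have $u_k(t_k+t)\in\mathcal{C}$ for large $k$. We apply Lemma \ref{limit} to $u_k(t_k-l+\cdot)$, $l=1,2,\dots$, and take a diagonal subsequence. This gives $\gamma\in\mathbb{K}$ such that $u_k(t_k+t)\to\gamma(t)$ for all $t$, in $L^2(\Omega)$ and hence in $X$. In particular, a subsequence of $u_k(t_k)$ converges in $X$ to a point of $\mathcal{A}$. This proves that $\mathcal{A}\ne\emptyset$ and that (\ref{attr}) holds. Applied to $u_k=\gamma_k(\cdot-k)$ and $t_k=k$, with $\gamma_k\in\mathbb{K}$, it also proves that $\mathcal{A}$ is compact in $X$.

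If $\gamma\in\mathbb{K}$, then $\gamma(0)\in G(t,\gamma(-t))$. So $\mathcal{A}\subset G(t,\mathcal{A})$. If we continue $\gamma|_{(-\infty,0]}$ by any weak solution starting at $\gamma(0)$, then by (\ref{absorb}) we obtain an element of $\mathbb{K}$. So $G(t,\mathcal{A})\subset\mathcal{A}$.

For connectedness we approximate by problems with uniqueness, as is done for local equations in \cite{KV}. Suppose that $\mathcal{A}$ is the union of two disjoint nonempty compact sets $\mathcal{A}_1,\mathcal{A}_2$. Let $O_1,O_2$ be disjoint open neighbourhoods of these sets in $L^2(\Omega)$. Take $z_i\in\mathcal{A}_i$, and let $\ell\subset X$ be the segment joining $z_1$ and $z_2$. By (\ref{attr}) there is $T>0$ with $G(T,\ell)\subset O_1\cup O_2$. By invariance and the continuity of solutions, $G(T,z_i)\subset\mathcal{A}_i$.

Let $a_k,f_k$ be as in the proof of Theorem \ref{existence}. The function $r\mapsto a_k(r^2)$ is Lipschitz, with constant $L_k$, say. Any two solutions $u,v$ of the $k$-th problem which start in $\ell$ are strong, by Theorem \ref{regular}. Their difference $y=u-v$ satisfies
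\[
\frac12\frac{d}{dt}\|y\|^2+m\|y\|_{\Ho}^2\le L_k\|y\|_{\Ho}\|Av\|\|y\|+\eta_k\|y\|^2 .
\]
Since $\|Av\|^2\in L^1(0,T)$, the inequalities of Young and Gronwall show that the map $\Sigma_k:\ell\to L^2(\Omega)$, $\Sigma_k(u(0))=u(T)$, is single-valued and continuous. So $\Sigma_k(\ell)$ is connected.

By Lemma \ref{limit}, if $k_i\to\infty$ and $v_i\to v_0$ in $\ell$, then a subsequence of $\Sigma_{k_i}(v_i)$ converges to a point of $G(T,v_0)$. As $\ell$ is compact, for large $k$ we have $\Sigma_k(\ell)\subset O_1\cup O_2$, $\Sigma_k(z_1)\in O_1$ and $\Sigma_k(z_2)\in O_2$. This is a contradiction.
\end{proof}

Let $\mathfrak{R}$ be the set of $z$ such that $u(t)\equiv z$ is a weak solution. By Theorem \ref{smoothing}, $\mathfrak{R}=\{z\in X:\Phi(z)=0\}$, with $\Phi$ given by (\ref{Phi}). Define
\begin{align*}
M^s(\mathfrak{R})&=\{\gamma(0):\gamma\in\mathbb{K},\ \dist_{L^2}(\gamma(t),\mathfrak{R})\to0\text{ as }t\to+\infty\},\\
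M^u(\mathfrak{R})&=\{\gamma(0):\gamma\in\mathbb{F},\ \dist_{L^2}(\gamma(t),\mathfrak{R})\to0\text{ as }t\to-\infty\}.
\end{align*}

\begin{theorem}\label{structure}
Assume (\ref{Ha}), (\ref{Hf}) and $h\in L^2(\Omega)$. Then $\mathfrak{R}\ne\emptyset$, and every weak solution satisfies
\[
\|u_t(t)\|+\dist_X(u(t),\mathfrak{R})\to0\quad\text{as }t\to+\infty .
\]
For bounded complete trajectories the same holds as $t\to-\infty$. Moreover,
\[
\mathcal{A}=M^u(\mathfrak{R})=M^s(\mathfrak{R}),
\]
and these sets do not change if $\dist_{L^2}$ is replaced by $\dist_X$ in their definition.
\end{theorem}

\begin{proof}
The energy
\[
E(v)=\frac12\int_0^{\|v\|_{\Ho}^2}a(r)dr-\int_\Omega\mathcal{F}(v)dx-(h,v)
\]
is continuous on $X$. For $v,v'\in X$ we have $\|v'\|_{\Ho}^2-\|v\|_{\Ho}^2=(Av'+Av,v'-v)$ and
\[
\int_\Omega(\mathcal{F}(v')-\mathcal{F}(v))dx=\int_0^1\big(f(v+r(v'-v)),v'-v\big)dr .
\]
By Theorem \ref{smoothing}, we may therefore differentiate $E$ along any weak solution:
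\begin{equation}
\frac{d}{dt}E(u(t))=-(\Phi(u(t)),u_t(t))=-\|u_t(t)\|^2,\qquad t>0. \label{lyap}
\end{equation}

The set $u([1,\infty))$ lies in a compact subset $\mathcal{C}$ of $X$. Since $E$ is bounded on $\mathcal{C}$, (\ref{lyap}) gives $\int_1^\infty\|u_t\|^2dt<\infty$. The map $\Phi$ is bounded on $\mathcal{C}$ and uniformly continuous there for the metric of $L^2(\Omega)$. Hence $u$ is Lipschitz and $u_t=\Phi(u)$ is uniformly continuous from $[1,\infty)$ to $L^2(\Omega)$. It follows that $\|\Phi(u(t))\|=\|u_t(t)\|\to0$. So every limit point of $u(t)$ in $X$ belongs to $\mathfrak{R}$. By compactness, $\mathfrak{R}\ne\emptyset$ and $\dist_X(u(t),\mathfrak{R})\to0$.

For $\gamma\in\mathbb{K}$ the same argument applies on the whole real line, with $\mathcal{C}=\mathcal{A}$. Thus $\mathcal{A}\subset M^u(\mathfrak{R})\cap M^s(\mathfrak{R})$, with convergence in $X$.

The inclusion $M^s(\mathfrak{R})\subset\mathcal{A}$ holds by definition. Let $\gamma\in\mathbb{F}$ approach $\mathfrak{R}$ in $L^2(\Omega)$ as $t\to-\infty$. Since $\mathfrak{R}\subset\mathcal{A}$ is bounded, $\gamma$ is bounded near $-\infty$, and then on $\mathbb{R}$ by (\ref{absorb}). Hence $M^u(\mathfrak{R})\subset\mathcal{A}$.
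\end{proof}

\begin{remark}\label{optimal}
The space $X$ is optimal for every pair $a,f$ satisfying (\ref{Ha}) and (\ref{Hf}). Given $z\in X$, the function $h=a(\|z\|_{\Ho}^2)Az-f(z)$ belongs to $L^2(\Omega)$, and for this $h$ we have $z\in\mathfrak{R}\subset\mathcal{A}$. So the union of the attractors over all $h\in L^2(\Omega)$ is exactly $X$. In particular, for $n\ge4$ the attractor may contain unbounded functions.
\end{remark}

\subsection{Regular and strong solutions}

Two other semiflows are studied in \cite{CMV}. The semiflow $G_r$ in $L^2(\Omega)$ is generated by the regular solutions with $u_t\in L^2(\varepsilon,T;L^2(\Omega))$ for all $0<\varepsilon<T$. The semiflow $G_s$ in $\Ho(\Omega)\cap L^p(\Omega)$ is generated by the strong solutions. Whether $G_r$ is strict was left open there.

\begin{corollary}
Assume (\ref{Ha}), (\ref{Hf}) and $h\in L^2(\Omega)$. Then $G_r=G$, and $G_s$ is the restriction of $G$ to $\Ho(\Omega)\cap L^p(\Omega)$. Both semiflows are strict and have $\mathcal{A}$ as their global attractor. For both, bounded sets are attracted in the norm of $X$, and (\ref{struct}) holds.
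\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{regular}. By Theorem \ref{smoothing} complete trajectories take values in $X\subset\Ho(\Omega)\cap L^p(\Omega)$, so they are the same for the three classes of solutions. The rest follows from Theorems \ref{attractor} and \ref{structure}.
\end{proof}

\end{document}
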